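# Sign and size of the scalar curvature of gases with fractal distribution functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** For ideal gases with fractal distribution functions, Ubriaco found numerically, at $q=1.1$ and $1.2$, that the scalar curvature $R$ keeps its sign and is closer to zero than at $q=1$. We determine, for every admissible $q>1$ and every dimension, whether $R$ has a fixed sign. Contrary to the earlier conclusion, it need not. In three dimensions the fermionic curvature is everywhere negative if and only if $q\le 2-\pi^{-1}\arccos(1/5)=1.564\ldots$, and otherwise it changes sign exactly once. For three-dimensional bosons we prove $0<R_q<[1-(q-1)/8]R_1$ at all fugacities and all $1<q<5/3$. In one dimension the inequality $R_q<R_1$ fails.

Keywords: scalar curvature, fractal systems, stability, anyonic behavior

## 1 Introduction

Büyükkılıç and Demirhan [1] derived from a fractal entropy the occupation numbers

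$$
\langle n(\epsilon)\rangle=\frac{1}{[1+(q-1)\beta(\epsilon-\mu)]^{1/(q-1)}+a},\tag{1}
$$

with $a=0,-1,+1$ for classical particles, bosons and fermions. The same functions arise in a factorized approximation [2] to Tsallis statistics [3].

The scalar curvature of the space of equilibrium states is a common measure of effective interactions [4]. It is positive for the ideal Bose gas and negative for the ideal Fermi gas [5, 6]. It can take both signs for intermediate statistics [7, 8], a property often called anyonic behavior.

Ubriaco [9] obtained a metric for the gases (1) from the relative entropy and showed that the classical gas is flat. From numerical curves in three dimensions he drew two conclusions about the quantum gases, repeated in the review [10]:

- The curvature is closer to zero than at $q=1$, which he interprets as greater stability.
- Its sign does not depend on the fugacity, so there is no anyonic behavior.

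Mohammadzadeh, Adli and Nouri [11] used a different metric, built from the energy and particle number. To first order in $q-1$ they also found unchanged signs for the quantum gases; see [12] for a nonperturbative continuation. To our knowledge neither conclusion has been proved or disproved.

Here we settle the second conclusion in all dimensions and prove the first for bosons. Section 2 fixes the models and Section 3 recalls the metric. Section 4 states and proves the results, and Section 5 says what remains open. The main tools are classical: Andréief's identity and zero counting [13], and the FKG inequality [14].

## 2 Fractal models

We consider nonrelativistic particles in $d$ dimensions and write

$$
s=\frac d2,\qquad \delta=q-1>0,\qquad p=\frac1\delta,\qquad x=\beta\epsilon,\qquad \gamma=-\beta\mu,\qquad z=e^{-\gamma}.
$$

With

$$
\Omega=1+\delta(x+\gamma),\qquad Y=\Omega^{-p},
$$

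Equation (1) reads $\langle n\rangle=Y/(1+aY)$. At the bottom of the spectrum, $\Omega$ and $Y$ take the values

$$
\omega=1+\delta\gamma,\qquad y=\omega^{-p}.
$$

For bosons $0<z<1$, that is, $0<y<1$. For fermions $0<z<e^{p}$, that is, $0<y<\infty$. In both cases $y$ increases with $z$. As in [9], we take the thermodynamic limit without a condensate term.

## 3 The metric

The relative-entropy metric of [9] is

$$
\sum_l w_l\,(\epsilon_l\,d\beta+d\gamma)^2,\qquad w=\frac{Y}{\Omega^2(1+aY)^2}.
$$

Define

$$
W_\nu(\gamma)=\frac1{\Gamma(\nu)}\int_0^\infty x^{\nu-1}w\,dx .
$$

These functions obey $W_{\nu-1}=-\partial_\gamma W_\nu$, which we use to define them for $\nu\le0$. In the thermodynamic limit,

$$
g_{11}=\frac{s(s+1)V}{\lambda^d\beta^2}W_{s+2},\qquad g_{12}=\frac{sV}{\lambda^d\beta}W_{s+1},\qquad g_{22}=\frac{V}{\lambda^d}W_s,
$$

where $\lambda\propto\beta^{1/2}$ is the thermal wavelength. Since $w$ decays as $x^{-p-2}$, the metric is finite exactly for $q<1+2/d$. We call $q$ *admissible* if $1<q<1+2/d$.

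The metric is the Hessian of $V\lambda^{-d}W_{s+2}$. Its curvature is therefore $-\tfrac12(\det g)^{-2}$ times the determinant whose rows are $(g_{11},g_{12},g_{22})$ and its $\beta$- and $\gamma$-derivatives [5, 6]. In units of $\lambda^d/V$,

$$
R=\frac{(s+1)\,\mathcal N}{2\,\mathcal D^2},\tag{2}
$$

where

$$
\mathcal N=W_{s+2}W_{s+1}W_{s-1}+W_{s+1}^2W_s-2W_{s+2}W_s^2,\qquad
\mathcal D=(s+1)W_{s+2}W_s-sW_{s+1}^2 .
$$

For $d=3$ this is the formula of [9]. We write $R_q(z)$ for the curvature (2), and $R_1(z)$ for that of the standard gas.

We also need the logarithmic derivative of $w$,

$$
h=-\frac{\partial_x w}{w}=\frac{Y^\delta L(Y)}{1+aY},\qquad L(Y)=1+2\delta-a(1-2\delta)Y.\tag{3}
$$

Differentiation in $\gamma$ and integration by parts give, for $0<\nu\le s+2$,

$$
\frac1{\Gamma(\nu)}\int_0^\infty x^{\nu-1}hw\,dx=W_{\nu-1},\qquad
\frac1{\Gamma(\nu)}\int_0^\infty x^{\nu}hw\,dx=\nu W_\nu .\tag{4}
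$$

## 4 Scalar curvature

Set

$$
q_c=\frac32\quad(d\ne3),\qquad q_c=2-\frac1\pi\arccos\frac15=1.564\ldots\quad(d=3).
$$

**Theorem 1.** Let $q$ be admissible.

1. For bosons with $q\le2$, $R>0$ at every fugacity. This covers all $d\ge2$. For $d=1$ and $2<q<3$, $R$ is negative at small $z$ and positive near $z=1$.
2. For fermions with $q\le q_c$, $R<0$ at every fugacity. This covers all $d\ge4$.
3. For fermions with $q_c<q<2$, $R$ is negative at small $z$ and positive near $z=e^p$. If $d=2$ or $3$, it vanishes at exactly one fugacity.
4. For fermions with $d=1$ and $2\le q<3$, $R>0$ at every fugacity.

**Theorem 2.** For bosons with $d=3$, $1<q<5/3$ and $0<z<1$,

$$
0<R_q(z)<\Big(1-\frac{q-1}{8}\Big)R_1(z).
$$

For bosons with $d=1$ and $1<q\le2$, on the other hand, $R_q(z)>R_1(z)$ near $z=1$.

### 4.1 An integral representation

Let $d\sigma=x^{s-1}w\,dx$ and $\Delta(x)=\prod_{i<j}(x_j-x_i)$. Expanding the square gives

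$$
\mathcal D=\frac1{s\Gamma(s)^2}\int_{0<x_1<x_2}(x_2-x_1)^2\,d\sigma(x_1)\,d\sigma(x_2)>0.\tag{5}
$$

Write $\det[f_1,f_2,f_3]$ for the determinant of the matrix $f_j(x_i)$. Andréief's identity [13] states that

$$
\int_{x_1<x_2<x_3}\det[f_1,f_2,f_3]\,\det[g_1,g_2,g_3]\,d\sigma^3=\det\Big(\int f_ig_j\,d\sigma\Big).
$$

Apply it to $(1,x,x^2)$ and $(1,h,xh)$. By (4), the rows on the right are $\Gamma(\nu)\,(W_\nu,W_{\nu-1},\nu W_\nu)$ for $\nu=s,s+1,s+2$. Hence

$$
\mathcal N=-c_s\int_{0<x_1<x_2<x_3}\Delta(x)\,\det[1,h,xh]\,d\sigma^3,\qquad c_s^{-1}=\Gamma(s)\Gamma(s+1)\Gamma(s+2).\tag{6}
$$

Since $x=p(\Omega-\omega)$ and $\Omega h=L/(1+aY)$, column operations give

$$
\det[1,h,xh]=\frac{2ap}{\prod_i(1+aY_i)}\,\det[1,Y,Y^\delta L].
$$

Moreover,

$$
(Y^\delta L)''=-\delta\,Y^{\delta-2}P(Y),\qquad P(Y)=(2-q)(2q-1)+a\,q(3-2q)\,Y.\tag{7}
$$

The Hermite–Genocchi formula for divided differences reads $\det[1,Y,\varphi]=\frac12\Delta(Y)\langle\varphi''(Y_*)\rangle$. Here the average is over $Y_*=\sum\tau_iY_i$, with $\tau$ uniform on the simplex $\tau_i\ge0$, $\sum\tau_i=1$. Since $\Delta(Y)<0$, we obtain

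$$
\mathcal N=-a\,c_s\int_{0<x_1<x_2<x_3}\Delta(x)\,|\Delta(Y)|\,\big\langle Y_*^{\delta-2}P(Y_*)\big\rangle\prod_{i=1}^3\frac{d\sigma(x_i)}{1+aY_i}.\tag{8}
$$

This also holds for $q=1$, with $Y=ze^{-x}$. For $a=0$ it recovers the flatness of the classical gas [9].

Every factor in the integrand except $P$ is positive, and $0<Y_*<y$. Thus **if the linear function $P$ has one sign on $(0,y)$, then $R$ has the sign of $-aP$.**

### 4.2 Boson case

Here $P(0)=(2-q)(2q-1)$ and $P(1)=2\delta>0$. For $q\le2$ we have $P>0$ on $(0,1)$, so $R>0$. For $q>2$ we have $P(0)<0$, so $R<0$ at small $z$.

Now let $d=1$ and $\gamma\to0$. For small $u=x+\gamma$, $w\sim u^{-2}$ and $hw\sim2u^{-3}$. Therefore $W_\nu\sim\Gamma(2-\nu)\gamma^{\nu-2}$ for $\nu=\frac32,\frac12,-\frac12$, while $W_{5/2}$ has a finite limit. Equation (2) gives

$$
\lim_{z\to1}R_q(z)=\frac1{3\,W_{5/2}(0)}>0\qquad(d=1,\ 1\le q<3).\tag{9}
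$$

This proves part 1 of Theorem 1.

### 4.3 Fermion case

For $q\le3/2$, $P>0$ on $(0,\infty)$, so $R<0$. For $q\ge2$, $P<0$ there, so $R>0$. It remains to treat $3/2<q<2$. In this range $P$ changes sign once, from positive to negative, and (8) gives

$$
R<0\qquad\text{for}\qquad y\le\frac{(2-q)(2q-1)}{q(2q-3)}.\tag{10}
$$

**Lemma 1.** Let $d=2$ or $3$, and let $q>3/2$ be admissible. Then $\partial_\gamma\mathcal N<0$ at every zero of $\mathcal N$.

*Proof.* Put $r_\nu=W_{\nu-1}/W_\nu$, so that

$$
\mathcal N=W_sW_{s+1}W_{s+2}\,(r_s-2r_{s+1}+r_{s+2}).
$$

At a zero of $\mathcal N$ there are constants $A,C$ with $r_\nu=A-C\nu$ for $\nu=s,s+1,s+2$. Define

$$
E(x)=[A-(1+Cx)h]\,w,\qquad M_\nu=(A-C\nu)W_\nu-W_{\nu-1}.
$$

By (4), $M_\nu=\Gamma(\nu)^{-1}\int_0^\infty x^{\nu-1}E\,dx$ for $\nu>0$. Also $M_0=E(0)$. Since $M_s=M_{s+1}=M_{s+2}=0$, the function $E$ is orthogonal to all quadratic polynomials with respect to $x^{s-1}dx$. It therefore has at least three sign changes in $x>0$, unless it vanishes identically.

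Using $\partial_\gamma r_\nu=r_\nu^2-W_{\nu-2}/W_\nu$, we find at the zero

$$
\partial_\gamma(r_s-2r_{s+1}+r_{s+2})=r_s(r_s+C)-\frac{W_{s-2}}{W_s}=\frac{M_{s-1}}{W_s}.
$$

So we must show that $M_{s-1}<0$.

Write $1+Cx=B+Cp\,\Omega$, with $B=1-Cp\,\omega$. The function $\Omega h=2\delta+(1-Y)/(1+Y)$ increases strictly with $x$. Its mean with respect to the weight $x^{\nu-1}w$ therefore increases strictly with $\nu$. By (4) this mean is $\omega r_\nu+\delta\nu$. Hence $\delta>\omega C$, that is, $B>0$.

By (3), $E$ has the sign of

$$
f(Y)=A(1+Y)-Cp\,L(Y)-B\,Y^\delta L(Y),\qquad f''=B\delta\,Y^{\delta-2}P(Y).
$$

Thus $f$ is first strictly convex and then strictly concave on $(0,\infty)$. It has at most three zeros, counted with multiplicity, and if it has three it is negative beyond the largest one.

It follows that $E$ has exactly three simple zeros $0<\xi_1<\xi_2<\xi_3$ and that $E(0)<0$. For $s=1$ this says $M_0<0$. For $s=3/2$, orthogonality gives

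$$
\Gamma(\tfrac12)\,M_{1/2}=\int_0^\infty x^{-1/2}E(x)\prod_{i=1}^3\Big(1-\frac x{\xi_i}\Big)dx<0 .\qquad\square
$$

For $d=2,3$, therefore, $R$ can cross zero only upward as $z$ increases, and so at most once. Whether it does is decided by the limit $z\to e^p$, that is, $\omega\to0$.

**One and two dimensions.** Here $1<p<2$, and $w\sim\Omega^{p-2}$ for small $\Omega$. As $\omega\to0$, $W_{s+1}$ and $W_{s+2}$ have finite positive limits, and

$$
W_s=O\big(1+\omega^{s+p-2}|\ln\omega|\big).
$$

Since $\Omega h\ge2\delta-1>0$, Equation (4) gives $W_{s-1}\ge c\,\omega^{s+p-3}$ with $c>0$. Because $1<s+p<3$, we have $W_s^2=o(W_{s-1})$. Hence $\mathcal N>0$ for small $\omega$.

**Three dimensions.** At $\omega=0$ the substitution $t=\Omega^p$ gives, for $|\nu-2|<p$,

$$
W_\nu=\frac{p^{\nu-1}}{\Gamma(\nu)}\int_0^\infty\frac{t^{(\nu-2)\delta}}{(1+t)^2}\,dt
=\frac{p^{\nu-1}}{\Gamma(\nu)}\,\frac{\pi(\nu-2)\delta}{\sin\pi(\nu-2)\delta}.
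$$

The four indices $\nu=\frac12,\frac32,\frac52,\frac72$ lie in this range. These values are the limits as $\omega\to0$, by monotone convergence, since $w$ is decreasing in $\Omega$ for $p<2$.

Put $\vartheta=\pi\delta/2$, $S_1=\vartheta/\sin\vartheta$ and $S_3=3\vartheta/\sin3\vartheta$. Both $\mathcal N$ and $\mathcal D$ factorize:

$$
\mathcal N=\frac{32\,p^{7/2}}{45\,\pi^{3/2}}\,S_1(S_3-S_1)(S_3-5S_1),\qquad
\mathcal D=\frac{8p^3}{3\pi}\,S_1(S_3-S_1).
$$

Using $S_3/S_1=3/(3-4\sin^2\vartheta)$, we arrive at

$$
\lim_{z\to e^p}R_q(z)=\frac{(q-1)^{3/2}}{4\sqrt\pi}\;\frac{5\sin^2\vartheta-3}{\sin\vartheta},\qquad \vartheta=\frac{\pi(q-1)}2.\tag{11}
$$

This limit vanishes when $\cos\pi q=1/5$, that is, at $q=q_c$. It is negative below $q_c$ and positive above.

By (10) and Lemma 1, $R$ has no zero for $q<q_c$ and exactly one for $q>q_c$. At $q=q_c$, continuity in $q$ at fixed $\omega$ gives $R\le0$. A zero would be a sign change by Lemma 1, so $R<0$. This completes the proof of Theorem 1. $\square$

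### 4.4 Comparison with the standard gas

We now prove Theorem 2. Let $a=-1$ and $d=3$. We first compare the two gases at equal $y$, and then pass from $y$ to $z$.

**Series form.** Integrating $w=\sum_{k\ge1}k\,\Omega^{-kp-2}$ term by term gives $W_{7/2-j}=\omega^{3/2-j}m_j$, where

$$
m_0=\sum\frac{b_k}{k-\frac32\delta},\qquad m_1=\sum b_k,\qquad
m_2=\sum\big(k-\tfrac\delta2\big)b_k,\qquad m_3=\sum\big(k^2-\tfrac{\delta^2}4\big)b_k .
$$

The coefficients are

$$
b_k=\alpha_k\,k^{-3/2}y^k,\qquad \alpha_k=\alpha(\delta/k),\qquad
\alpha(t)=\frac{\Gamma(1/t-\frac12)}{t^{5/2}\,\Gamma(1/t+2)} .
$$

Let $\kappa=m_1/m_0+\frac32\delta$, which is the mean of $k$ with the weights occurring in $m_0$. Let $X=\sum(k-1)b_k$. Then (2) becomes

$$
R_q=\frac54\,\omega^{-3/2}\,\Big(\kappa-\frac32\delta\Big)\frac{T}{H^2},\tag{12}
$$

with

$$
H=\frac52m_2-\frac{3m_1^2}{2m_0}=\sum b_k\Big(\frac52k-\frac32\kappa+\delta\Big),\tag{13}
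$$

$$
T=m_3+\frac{m_1m_2}{m_0}-\frac{2m_2^2}{m_1}
=\sum b_k(k-1)\Big(k-2+\frac\delta2\Big)-\frac{2X^2}{m_1}+(\kappa-1)m_2 .\tag{14}
$$

A bar will denote the value at $\delta=0$ and the same $y$. Thus $\bar b_k=k^{-3/2}y^k$ and $R_1(y)=\frac54\bar\kappa\,\bar T/\bar H^2$.

**Lemma 2.** For $0<\delta<2/3$:

- (a) $\max\{\frac45,\,1-\frac{5\delta}{8k}\}\le\alpha_k<1$;
- (b) $\alpha_k\,(1+\frac{\delta}{2k})\le1$ for $k\ge3$;
- (c) $\alpha_k$ increases with $k$;
- (d) $\alpha_k/(1-\frac{3\delta}{2k})$ decreases with $k$.

*Proof.* The digamma function satisfies

$$
\psi(u+\tfrac12)-\psi(u)-\frac1{2u}=\frac12\int_0^\infty e^{-u\tau}\tanh\frac\tau4\,d\tau .
$$

Integrating in $u$ and using the recurrence for $\Gamma$, we get

$$
\alpha(t)=\frac{e^{-\ell(t)}}{1+t(1-t)/2},\qquad
\ell(t)=\int_0^\infty e^{-\tau/t}\,\frac{\tanh(\tau/4)}{2\tau}\,d\tau .\tag{15}
$$

From $u-u^3/3\le\tanh u\le u$ it follows that $t/8-t^3/192\le\ell\le t/8$ and $0<\ell'\le1/8$.

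(a) For $t<2/3$ the denominator in (15) lies between $1$ and $\min\{9/8,e^{t/2}\}$. Hence $\alpha<1$, $\alpha\ge e^{-5t/8}$ and $\alpha\ge\frac89\cdot\frac{11}{12}>\frac45$.

(b) For $t\le2/9$,

$$
e^{-\ell}\le\frac1{1+t/9}\le1-\frac t{10}\le1-\frac{t^2}{2+t}=\frac{1+t(1-t)/2}{1+t/2}.
$$

(c) Both $\ell(t)$ and $t(1-t)$ decrease along the sequence $t=\delta/k$. For the step from $k=1$ to $k=2$ this uses $\delta\le2/3$.

(d) The logarithmic derivative of $\alpha(t)/(1-3t/2)$ is at least $\frac32-\frac12-\frac18>0$. $\square$

**Lemma 3.** Let $\bar Z=\sum(k-1)(k-2)\bar b_k$. Then $\bar Z\,\bar m_1\ge3\bar X^2$.

*Proof.* The claim is $GG''\ge3G'^2$ for $G(y)=\sum_{j\ge0}(j+1)^{-3/2}y^j$. Equality holds for the function $(1-y)^{-1/2}=\sum c_jy^j$.

Write $(j+1)^{-3/2}=c_je_j$. Then

$$
\frac{e_{j+1}}{e_j}=\Big(\frac{j+1}{j+2}\Big)^{3/2}\frac{j+1}{j+\frac12}.
$$

The logarithmic derivative of the right side has the sign of $j-\frac14$. Its values at $j=0,1$ are $0.707\ldots$ and $0.725\ldots$. So this ratio increases along the integers, and $e_j$ is log-convex.

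The coefficient of $y^{n-2}$ in $GG''-3G'^2$ is

$$
\frac12\sum_{i+j=n}c_ic_j\,e_ie_j\,[\,n(n-1)-8ij\,].
$$

Without the factor $e_ie_j$ this sum vanishes. Both $e_ie_j$ and the bracket increase with $|i-j|$, so Chebyshev's sum inequality makes the coefficient nonnegative. $\square$

**Comparison at equal $y$.** We bound the three factors in (12) in turn.

*The factor $\kappa-\frac32\delta$.* Multiplying weights by a decreasing function of $k$ lowers the mean of $k$. Lemma 2(d) thus gives

$$
1\le\kappa\le\bar\kappa\le\frac{\zeta(3/2)}{\zeta(5/2)}<2 .
$$

Consequently,

$$
\kappa-\tfrac32\delta\le\big(1-\tfrac34\delta\big)\bar\kappa.\tag{16}
$$

*The factor $T$.* We have

$$
(k-1)\Big(k-2+\frac\delta2\Big)=(k-1)(k-2)\Big(1+\frac\delta{2k}\Big)+\delta\,\frac{k-1}k .
$$

By Lemma 2(a,b), the sum in the last expression of (14) is therefore at most $\bar Z+\delta(\bar\kappa-1)\bar m_0$.

Lemma 2(c) gives $X/m_1\ge\bar X/\bar m_1$. Lemma 2(a) gives $X\ge(1-\frac5{16}\delta)\bar X$ and $m_2\le\bar m_2-\frac\delta2\bar m_1$. Since $\bar m_0\le\bar m_1\le\bar m_2$,

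$$
T\le\Big(\bar Z-\frac{2\bar X^2}{\bar m_1}\Big)+\frac58\delta\,\frac{\bar X^2}{\bar m_1}+\Big(1+\frac\delta2\Big)(\bar\kappa-1)\bar m_2 .
$$

By Lemma 3, $\bar X^2/\bar m_1$ is at most the first bracket. Hence

$$
T\le\big(1+\tfrac58\delta\big)\bar T.\tag{17}
$$

*The factor $H$.* Put $\eta_k=\frac52k-\frac32\bar\kappa$. Then $\bar H=\sum\bar b_k\eta_k$ and $\sum\bar b_k\eta_k/k=\bar m_1$. Only $\eta_1$ can be negative, and

$$
\bar b_1\max(-\eta_1,0)\le\frac{\bar m_1}{\bar\kappa}\max\Big(\frac32\bar\kappa-\frac52,\,0\Big)\le\frac{\bar m_1}4 .
$$

Using (13), $\kappa\le\bar\kappa$ and Lemma 2(a), we get

$$
H-\bar H\ge\delta\sum b_k-\sum\bar b_k(1-\alpha_k)\eta_k\ge\delta\,\bar m_1\Big(\frac45-\frac58\cdot\frac54\Big)>0.\tag{18}
$$

Since $(1+\frac58\delta)(1-\frac34\delta)<1-\frac\delta8$, Equations (12) and (16)–(18) yield

$$
R_q(z)<\Big(1-\frac\delta8\Big)\,\omega^{-3/2}R_1(y).\tag{19}
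$$

**From $y$ to $z$.** Since $y>z$, we need to control the growth of $R_1$.

**Lemma 4.** For the standard Bose gas, $z\,\partial_z\ln R_1\le 3z/(1-z)$.

*Proof.* Let $\mathbb E_3$ and $\mathbb E_2$ denote averages with respect to the normalized positive integrands of (8) and (5) at $q=1$. Put $v=e^{-x}$ and $n_i=zv_i/(1-zv_i)$. Up to factors independent of $z$, the two integrands are

$$
z^4\,\big\langle v_*^{-2}(1-zv_*)\big\rangle\prod_{i=1}^3(1-zv_i)^{-3}
\qquad\text{and}\qquad z^2\prod_{i=1}^2(1-zv_i)^{-2}.
$$

The average in the first decreases with $z$. Therefore

$$
z\,\partial_z\ln R_1\le3\,\mathbb E_3[n_1+n_2+n_3]-4\,\mathbb E_2[n_1+n_2].
$$

Since $n_1\le z/(1-z)$, it suffices to prove $\mathbb E_3[n_2+n_3]\le\mathbb E_2[n_1+n_2]$.

The function $\phi=1/h=\tanh\frac{x+\gamma}2$ is positive and concave. In terms of its divided differences,

$$
|\det[1,h,xh]|=h_1h_2h_3\,\Delta(x)\,\big|\phi[x_1,x_2,x_3]\big| .
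$$

Write $x_{ji}=x_j-x_i$. By (6), the law of $(x_2,x_3)$ under $\mathbb E_3$ is the two-point law of $\mathbb E_2$ reweighted by

$$
\Lambda(x_2,x_3)=\int_0^{x_2}h_1\,(x_{21}h_2)\,(x_{31}h_3)\;x_{21}x_{31}\big|\phi[x_1,x_2,x_3]\big|\;d\sigma(x_1).
$$

By concavity, $x_{j1}h_j$ increases with $x_j$ for $j=2,3$. Again by concavity,

- $x_{31}|\phi[x_1,x_2,x_3]|=\phi[x_1,x_2]-\phi[x_2,x_3]$ increases with $x_3$;
- $x_{21}|\phi[x_1,x_2,x_3]|=\phi[x_1,x_3]-\phi[x_2,x_3]$ increases with $x_2$.

So $\Lambda$ increases in both arguments, whereas $n_2+n_3$ decreases.

The FKG inequality [14] says that an increasing and a decreasing function have nonpositive covariance under any density satisfying $\pi(u\vee u')\pi(u\wedge u')\ge\pi(u)\pi(u')$. The two-point density satisfies this condition, because it is a product measure times a log-concave function of $x_3-x_2$, namely $\max(x_3-x_2,0)^2$. Reweighting by $\Lambda$ therefore does not increase the mean of $n_2+n_3$. $\square$

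Let $\theta=-\ln y$, so that $\omega=e^{\delta\theta}$ and $\gamma=(e^{\delta\theta}-1)/\delta$. Since $\delta<1$, comparing power series gives

$$
0<\gamma-\theta\le\tfrac12\delta\theta\,(e^\theta-1).
$$

Lemma 4 now implies

$$
\ln\frac{R_1(y)}{R_1(z)}\le\frac{3(\gamma-\theta)}{e^\theta-1}\le\frac32\,\delta\theta=\ln\omega^{3/2}.
$$

Together with (19) and Theorem 1, this proves the three-dimensional part of Theorem 2.

Finally, for $1<q\le2$, Equation (15) gives $\alpha(\delta/k)<1$ for all $k$. Hence

$$
W_{5/2}(0)=\sum_k\alpha_k\,k^{-3/2}<\zeta(3/2),
$$

and $\zeta(3/2)$ is the value at $q=1$. By (9), $R_q>R_1$ near $z=1$ in one dimension. This completes the proof of Theorem 2. $\square$

## 5 Conclusions

For three-dimensional bosons, the reduction of curvature observed in [9] at two values of $q$ holds at all admissible $q$ and all fugacities, with the uniform factor $1-(q-1)/8$. It depends on the dimension, since it is reversed near $z=1$ when $d=1$.

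The conclusion of [9, 10] that these gases show no anyonic behavior is correct only below a threshold. For $1.564\ldots<q<5/3$ in three dimensions, and for $3/2<q<2$ in two, the fermion gas passes exactly once from negative to positive curvature as the fugacity grows. In the usual interpretation, its statistical interaction turns from repulsive to attractive. In three dimensions the bound in (10) exceeds $1$, so the crossing always occurs at $z>1$. It cannot be seen at $q\le1.2$ or in an expansion about $q=1$.

Two questions remain open here.

- We have not proved $|R_q|<|R_1|$ for three-dimensional fermions at all fugacities. It does hold at small $z$. There (12) applies with $b_k$ replaced by $(-1)^{k-1}b_k$, so $R_q=O(|\ln z|^{-3/2})$, whereas $R_1\to-5\cdot2^{-9/2}$.
- In the one-dimensional cases where $R$ changes sign, we have not shown that its zero is unique.
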